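\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage{algorithm,algpseudocode}
\usepackage[title]{appendix}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tE}{\widetilde{\mathcal{E}}}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\f}{\mathbf{f}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\title{A Supermartingale Reveals the Spectral Edge of Biwhitened Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Biwhitening rescales the rows and columns of a count matrix so that the noise variances average to one along each of them. Landa, Zhang, and Kluger proved that the rescaled Poisson noise obeys the Marchenko-Pastur (MP) law and that its largest eigenvalue converges to the MP upper edge. Their proof invokes a local law for random Gram matrices, and the known alternatives go through moments whose order grows with the dimension. In this work, we give a short and self-contained proof of their theorem that needs neither. We reveal the columns one at a time and update a positive definite matrix by an explicit three-line recursion. This matrix is a supermartingale, and the positivity of its inverse gives the sharp edge. The only probabilistic estimate used beyond Markov's inequality is Burkholder's inequality for scalar martingales. We also recover the guarantees for scaling factors estimated from the data, and show that the bound on the edge allows for dependence within each column.
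\end{abstract}

\section{Introduction}
To decide how many principal components of a data matrix carry signal, one needs to know how large a component the noise alone can produce. Consider the model
\begin{equation}
    Y = X + \mathcal{E} \in \R^{m\times n}, \label{eq:model}
\end{equation}
where $X$ is a deterministic matrix of rank $r$, and the entries of $\mathcal{E}$ are independent and centered. At most $r$ singular values of $Y$ exceed the operator norm $\Vert \mathcal{E}\Vert_2$, so a sharp bound on this norm is a natural threshold for rank estimation.

Throughout, $m=m_n$ satisfies $m/n\to\gamma\in(0,1]$ as $n\to\infty$, and the dependence on $n$ is suppressed. For a symmetric matrix $\Sigma$, we write $\lambda_1\{\Sigma\}\geq\lambda_2\{\Sigma\}\geq\cdots$ for its eigenvalues and $F_\Sigma$ for their empirical distribution function. The notation $A\preceq B$ means that $B-A$ is positive semidefinite.

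\subsection{Homoskedastic noise}
If the noise entries are i.i.d.\ with variance one, then the spectral distribution of $n^{-1}\mathcal{E}\mathcal{E}^T$ converges to the Marchenko-Pastur (MP) distribution $F_{\gamma,1}$~\cite{MP}, whose density is
\begin{equation*}
    \frac{\sqrt{(\beta_+-\tau)(\tau-\beta_-)}}{2\pi\gamma\tau} \quad \text{on } [\beta_-,\beta_+], \qquad \beta_\pm=(1\pm\sqrt{\gamma})^2.
\end{equation*}
With a finite fourth moment, the largest eigenvalue converges to $\beta_+$. This is the harder statement, and it was first proved by counting long closed walks~\cite{Geman,YBK}.

A different approach is the barrier method of Batson, Spielman, and Srivastava~\cite{BSS}, which was brought to random matrices in~\cite{SV}. One adds the columns successively and moves a scalar barrier ahead of the spectrum, so as to control the trace of the resolvent at the barrier. Chafa\"i and Tikhomirov~\cite{CT} obtained the sharp edge in this way, and Webb and Lynch-Davies~\cite{WL} recently obtained sharp sub-Gaussian tail bounds. The results in~\cite{SV,CT,WL} require every column to be isotropic.

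\subsection{Heteroskedastic noise and biwhitening}
For count data the columns are not isotropic. If $Y_{i,j}\sim\operatorname{Poisson}(X_{i,j})$, then $\mathcal{E}_{i,j}$ has variance $X_{i,j}$, and the MP law fails in general. Landa, Zhang, and Kluger~\cite{LZK} showed that both the MP law and the limit $\beta_+$ are restored by \textit{biwhitening}, a diagonal scaling after which the variances average to one in every row and column. Their proof combines three external results: bounds on scaling factors~\cite{Landa}, a theorem of Girko~\cite{Girko} for the spectral distribution, and the local law of Alt, Erd\H{o}s, and Kr\"uger~\cite{AEK} for the edge. Most of the difficulty lies in the last of these.

The local law can be replaced by other results. The simplest route known to us truncates the entries and applies the comparison method of Bandeira and van Handel~\cite{BvH}, in the version for non-symmetric distributions from~\cite{LvHY}. That method expands traces of powers of order $\log n$ over closed walks, and compares them with those of a smaller i.i.d.\ matrix, whose norm must then be bounded sharply by a separate argument. See~\cite{BrvH,CL} for related results. One can also combine Gaussian estimates~\cite{BvH,BBvH} with a universality or comparison theorem~\cite{BrvH2,Tropp}. Each of these routes uses moments whose order grows with the dimension.

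\subsection{Our approach and contributions}
We prove the main theorem of~\cite{LZK} (Theorem~\ref{thm:main} below) directly, under its original assumptions. The proof involves no walk counting, no truncation of the entries, no reference ensemble, and no stability analysis near the edge. It does not assume the homoskedastic case.

The idea is to build positive definite matrices $G_0,\ldots,G_n$, where $G_j$ depends on the first $j$ columns $\z_1,\ldots,\z_j$ of the noise and plays the role of a resolvent (Algorithm~\ref{alg:recursion}). The sharp edge follows from the positivity of $G_n^{-1}$, provided that no quadratic form $\z_j^TG_{j-1}\z_j$ is too large. Now, for any fixed vector $\w$, the sequence $\w^TG_k\w$ is a supermartingale with small random steps, so it barely rises above its initial value. Since $\z_j$ is independent of $G_{j-1}$, we may take $\w=\z_j$. Hence the quadratic form is controlled by the length of $\z_j$, whatever its covariance is.

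Several ingredients come from earlier work. The rank-one updates and the choice of parameters follow the barrier method~\cite{BSS,SV}. Matrix-valued barriers, whose inverse gap does not increase in expectation along a fixed direction, were used by Cohen, Musco, and Pachocki~\cite{CMP} for online row sampling. A continuous-time relative is the resolvent martingale of~\cite{vSW}. Our cap on the eigenvalues of $G_j$ is a matrix version of the regularity shifts of~\cite{CT}, whose cost is also bounded by telescoping. Our contribution is to combine these into a recursion that needs no stopping rule and gives the sharp edge for non-isotropic columns. The proof of the MP law is the classical resolvent argument~\cite{Girko,BS}, and the treatment of estimated scaling factors follows Duan, Lyu, and Powell~\cite{DLP}. We include short proofs of both for completeness.

Section~\ref{sec:main} states the results and derives the main theorem, whose proof is completed in Appendices~\ref{app:moments}--\ref{app:MP}. Section~\ref{sec:beyond} treats other distributions, and Appendix~\ref{app:estimated} handles the estimated scaling factors. We refer to results in~\cite{LZK} by their arXiv numbering.

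\section{Proof derivation and main results} \label{sec:main}
\subsection{Biwhitened Poisson noise and its moments}
Let $Y_{i,j}\sim\operatorname{Poisson}(X_{i,j})$ be independent, with $X_{i,j}>0$, and let $\mathcal{E}=Y-X$. By Sinkhorn's theorem~\cite{Sinkhorn}, there are positive vectors $\mathbf{u}\in\R^m$ and $\mathbf{v}\in\R^n$, unique up to $(\mathbf{u},\mathbf{v})\mapsto(a\mathbf{u},a^{-1}\mathbf{v})$, such that the numbers $S_{i,j}=u_i^2X_{i,j}v_j^2$ satisfy
\begin{equation}
    \frac{1}{n}\sum_{j=1}^n S_{i,j}=1 \quad\text{for all } i, \qquad\qquad \frac{1}{m}\sum_{i=1}^m S_{i,j}=1 \quad\text{for all } j. \label{eq:scaling}
\end{equation}
Write $D(\mathbf{u})$ for the diagonal matrix with diagonal $\mathbf{u}$, and set
\begin{equation*}
    \tE=D(\mathbf{u})\,\mathcal{E}\,D(\mathbf{v}), \qquad\qquad \tS=n^{-1}\tE\tE^T.
\end{equation*}
Our goal is the following result, which is Theorem 2 of~\cite{LZK}.

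\begin{thm}[Bulk and edge of the biwhitened noise] \label{thm:main}
Assume that $c\leq\max_{i,j}X_{i,j}\leq C\min_{i,j}X_{i,j}$, where $c,C>0$ do not depend on $n$. Then $F_{\tS}\to F_{\gamma,1}$ almost surely, and $\lambda_1\{\tS\}\to(1+\sqrt{\gamma})^2$ in probability.
\end{thm}

Let $\z_1,\ldots,\z_n$ be the columns of $Z=n^{-1/2}\tE$, and let $V_j=\E[\z_j\z_j^T]$, which is diagonal with entries $S_{i,j}/n$. By~\eqref{eq:scaling},
\begin{equation}
    \tS=\sum_{j=1}^n\z_j\z_j^T, \qquad\qquad \sum_{j=1}^nV_j=I, \qquad\qquad \tr V_j=\frac{m}{n}. \label{eq:columns}
\end{equation}
We use Burkholder's inequality~\cite{Burkholder}, combined with Minkowski's inequality, in the following form. If $d_1,\ldots,d_N$ are real martingale differences and $p\geq2$, then
\begin{equation}
    \Big\Vert\sum_{k=1}^Nd_k\Big\Vert_{L^p}\leq K_p\Big(\sum_{k=1}^N\Vert d_k\Vert_{L^p}^2\Big)^{1/2}, \label{eq:Burkholder}
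\end{equation}
where $K_p$ depends only on $p$. Below, $n$ is large, and the constants in $O(\cdot)$ depend only on $c$, $C$, $\gamma$, and fixed parameters such as $p$ and $\varepsilon$.

\begin{lem}[Moment bounds] \label{lem:moments}
Under the assumptions of Theorem~\ref{thm:main}, the following hold for every $p\geq2$, every deterministic vector $\w$, and every deterministic symmetric matrix $A$ with $\Vert A\Vert_2\leq1$.
\begin{enumerate}
    \item[(a)] $C^{-2}\leq S_{i,j}\leq C^2$, \ $u_i^2v_j^2\leq C^3/c$, \ and $\Vert\tE_{i,j}\Vert_{L^p}=O(1)$.
    \item[(b)] $\Vert\w^T\z_j\Vert_{L^p}=O(n^{-1/2})\Vert\w\Vert_2$.
    \item[(c)] $\Vert\z_j^TA\z_j-\tr(V_jA)\Vert_{L^p}=O(n^{-1/2})$.
\end{enumerate}
Parts (b) and (c) also hold for the rows of $Z$ and their covariance matrices.
\end{lem}
These routine estimates are verified in Appendix~\ref{app:moments}.

\subsection{Bounding the largest eigenvalue by a supermartingale} \label{sec:edge}
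Fix a number $g$, independent of $n$, and set the parameters as follows:
\begin{equation}
    \theta=1+\sqrt{\gamma}, \qquad\qquad 0<g<\frac{1}{\theta\sqrt{\gamma}}, \qquad\qquad L=n^{2/5}. \label{eq:parameters}
\end{equation}
We take $n$ large enough that $L\geq g$, and consider the following recursion.

\begin{algorithm}[H]
\caption{The capped resolvent recursion}\label{alg:recursion}
\begin{algorithmic}[1]
\Statex Start from $G_0=gI$. For $j=1,\ldots,n$:
\State Shift: $H_j=(G_{j-1}^{-1}+\theta V_j)^{-1}$.
\State Add the column: $M_j=H_j+\theta H_j\z_j\z_j^TH_j$.
\State Cap: obtain $G_j$ from $M_j$ by replacing each eigenvalue $\mu$ with $\min\{\mu,L\}$.
\end{algorithmic}
\end{algorithm}

All of these matrices are positive definite for every realization of the noise, and they satisfy $H_j\preceq G_{j-1}\preceq LI$ and $G_j\preceq M_j$. We record the effect of the cap in
\begin{equation*}
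    R_j=G_j^{-1}-M_j^{-1}\succeq0, \qquad\qquad R=R_1+\cdots+R_n.
\end{equation*}

The recursion has two properties. First, it bounds $\tS$. By the Sherman-Morrison formula,
\begin{equation}
    G_j^{-1}=G_{j-1}^{-1}+\theta V_j-\frac{\theta}{1+\theta\,\z_j^TH_j\z_j}\,\z_j\z_j^T+R_j. \label{eq:inverse}
\end{equation}
Since $H_j\preceq G_{j-1}$, all of the fractions in~\eqref{eq:inverse} are at least $1$ on the event
\begin{equation}
    \z_j^TG_{j-1}\z_j\leq\sqrt{\gamma}/\theta \qquad\text{for all } j=1,\ldots,n. \label{eq:event}
\end{equation}
On this event, summing~\eqref{eq:inverse} and using~\eqref{eq:columns} gives $0\preceq G_n^{-1}\preceq(g^{-1}+\theta)I-\tS+R$. Therefore,
\begin{equation}
    \lambda_1\{\tS\}\leq g^{-1}+\theta+\Vert R\Vert_2. \label{eq:edge}
\end{equation}

Second, $\{G_j\}$ is a supermartingale. Let $\E_j$ denote expectation conditional on $\z_1,\ldots,\z_j$. The resolvent identity reads $G_{j-1}-H_j=\theta H_jV_jG_{j-1}=\theta G_{j-1}V_jH_j$, and applying it twice yields
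\begin{equation*}
    G_{j-1}=H_j+\theta H_jV_jH_j+\theta^2H_jV_jG_{j-1}V_jH_j.
\end{equation*}
As $H_j$ depends only on $\z_1,\ldots,\z_{j-1}$, the first two terms add up to $\E_{j-1}[M_j]$. The third term is positive semidefinite. Hence,
\begin{equation}
    \E_{j-1}[G_j]\preceq\E_{j-1}[M_j]\preceq G_{j-1}. \label{eq:super}
\end{equation}
Inequality~\eqref{eq:super} has the following two consequences.

\begin{lem}[No growth in a fixed direction] \label{lem:direction}
For every $\varepsilon>0$, uniformly over $0\leq k\leq n$ and deterministic $\w\in\R^m$, we have $\Pr\{\w^TG_k\w>e^{\varepsilon}g\Vert\w\Vert_2^2\}=O(n^{-2})$.
\end{lem}

\begin{lem}[The cap is negligible] \label{lem:cap}
We have $\E\Vert R\Vert_2^2\leq\E[\tr R^2]\leq3gm/L^3=O(n^{-1/5})$.
\end{lem}

Each lemma takes one paragraph to prove; see Appendices~\ref{app:direction} and~\ref{app:cap}. The first needs the exponent of $L$ to be below $1/2$ and the second needs it to be above $1/3$, which explains the choice in~\eqref{eq:parameters}.

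We can now bound the edge. Since $g\gamma<\sqrt{\gamma}/\theta$, there is an $\varepsilon>0$ with $e^{\varepsilon}g(\gamma+\varepsilon)\leq\sqrt{\gamma}/\theta$. The column $\z_j$ is independent of $G_{j-1}$, so we may condition on it and apply Lemma~\ref{lem:direction} with $\w=\z_j$ and $k=j-1$. We also apply Lemma~\ref{lem:moments}(c) with $A=I$ and $p=4$, recalling that $\tr V_j=m/n\to\gamma$. Outside an event of probability $O(n^{-2})$, we obtain
\begin{equation*}
    \z_j^TG_{j-1}\z_j\leq e^{\varepsilon}g\Vert\z_j\Vert_2^2\leq e^{\varepsilon}g(\gamma+\varepsilon)\leq\sqrt{\gamma}/\theta.
\end{equation*}
By the union bound,~\eqref{eq:event} and hence~\eqref{eq:edge} hold with probability tending to $1$. By Lemma~\ref{lem:cap}, $\Vert R\Vert_2\to0$ in probability. Finally, $g$ can be chosen so that $g^{-1}+\theta$ is arbitrarily close to $\theta\sqrt{\gamma}+\theta=\theta^2$. We conclude that
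\begin{equation}
    \Pr\big\{\lambda_1\{\tS\}>(1+\sqrt{\gamma})^2+\eta\big\}\longrightarrow0 \qquad\text{for every } \eta>0. \label{eq:upper}
\end{equation}

\subsection{The Marchenko-Pastur law}
For the spectral distribution it is enough to evaluate the resolvent on the negative real axis, far from the spectrum, where~\eqref{eq:scaling} makes the equations for its diagonal a contraction. This gives the next proposition, as shown in Appendix~\ref{app:MP}.

\begin{prop}[Convergence of the spectral distribution] \label{prop:MP}
Under the assumptions of Theorem~\ref{thm:main}, almost surely $F_{\tS}(\tau)\to F_{\gamma,1}(\tau)$ for all $\tau$.
\end{prop}

Since $F_{\gamma,1}(\tau)<1$ for $\tau<\beta_+$, Proposition~\ref{prop:MP} implies that $\liminf_n\lambda_1\{\tS\}\geq\beta_+$ almost surely. Together with~\eqref{eq:upper}, this proves Theorem~\ref{thm:main}. \qed

\subsection{Estimated scaling factors and the rank}
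In practice $X$ is unknown, and the procedure of~\cite{LZK} uses positive vectors $\hat{\mathbf{u}}$ and $\hat{\mathbf{v}}$ for which the numbers $\hat{u}_i^2Y_{i,j}\hat{v}_j^2$ satisfy~\eqref{eq:scaling} in place of $S_{i,j}$. Let $\hat{\mathcal{E}}=D(\hat{\mathbf{u}})\mathcal{E}D(\hat{\mathbf{v}})$ and $\hat{\Sigma}=n^{-1}\hat{\mathcal{E}}\hat{\mathcal{E}}^T$.

\begin{thm}[Biwhitening from the data] \label{thm:estimated}
Under the assumptions of Theorem~\ref{thm:main}, there is a constant $\widetilde{C}$ for which the following holds with probability tending to $1$. The pair $(\hat{\mathbf{u}},\hat{\mathbf{v}})$ exists, is unique up to $(\hat{\mathbf{u}},\hat{\mathbf{v}})\mapsto(a\hat{\mathbf{u}},a^{-1}\hat{\mathbf{v}})$, and can be normalized so that
\begin{equation*}
    \max_{i}\Big\vert\frac{\hat{u}_i}{u_i}-1\Big\vert+\max_{j}\Big\vert\frac{\hat{v}_j}{v_j}-1\Big\vert+\max_{i}\big\vert\lambda_i\{\hat{\Sigma}\}-\lambda_i\{\tS\}\big\vert\leq\widetilde{C}\sqrt{\frac{\log n}{n}}.
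\end{equation*}
\end{thm}

Appendix~\ref{app:estimated} contains the proof. Theorem~\ref{thm:estimated} implies Lemma 4 and Theorem 5 of~\cite{LZK}, which further require the Poisson parameters to grow at least like $(\log n)^{1+\epsilon}$. Concentration of the scaling factors without such growth was established in~\cite{DLP}.

The guarantee for rank estimation (Theorem 3 of~\cite{LZK}) follows at once. The matrix $D(\mathbf{u})YD(\mathbf{v})$ is the sum of $\tE$ and a matrix of rank $r$, so at most $r$ of its singular values exceed $\Vert\tE\Vert_2$. For any $\eta>0$, with probability tending to $1$, at most $r$ of them therefore exceed $\sqrt{m}+(1+\eta)\sqrt{n}$. By Theorem~\ref{thm:estimated}, the same is true of $D(\hat{\mathbf{u}})YD(\hat{\mathbf{v}})$.

\section{Beyond Poisson entries} \label{sec:beyond}
The proof of Theorem~\ref{thm:main} uses the Poisson distribution only to bound the moments of $\tE_{i,j}$. Its conclusions thus hold for any $\tE$ with independent centered entries whose variances satisfy~\eqref{eq:scaling} and whose moments of each order are uniformly bounded. This includes Proposition 7 of~\cite{LZK}, where the variances of $Y_{i,j}$ are within a factor $C$ of each other and $\E[\mathcal{E}_{i,j}^{2k}]\leq C_k(\operatorname{Var}[Y_{i,j}])^k$. Indeed, the first step of Appendix~\ref{app:moments} still gives $S_{i,j}\leq C^2$, and so $\E[\tE_{i,j}^{2k}]\leq C_kC^{2k}$.

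For the upper bound on the edge, the entries within a column need not be independent. Section~\ref{sec:edge} and Appendices~\ref{app:direction} and~\ref{app:cap} use only the hypotheses of the following proposition, and therefore prove it.

\begin{prop}[Independent columns] \label{prop:columns}
Let $\gamma>0$, and let $\z_1,\ldots,\z_n\in\R^m$ be independent, with $m=O(n)$. Suppose that:
\begin{enumerate}
    \item $\sum_j\E[\z_j\z_j^T]\preceq I$.
    \item $\Pr\{\max_j\Vert\z_j\Vert_2^2>\gamma+\varepsilon\}\to0$ for every $\varepsilon>0$.
    \item $\Vert\w^T\z_j\Vert_{L^{40}}=O(n^{-1/2})$, uniformly over $j$ and unit vectors $\w$.
\end{enumerate}
Then $\tS=\sum_j\z_j\z_j^T$ satisfies~\eqref{eq:upper}.
\end{prop}

\section{Discussion}
The proof shows what each half of biwhitening does for the edge. The row equations make the shifts $\theta V_j$ add up to a multiple of the identity. The column equations give all columns nearly the same length, so that a single starting value $g$ suits all of them. Apart from an upper bound on the variances, nothing else about the variance profile enters.

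The heavier tools do give more than Theorem~\ref{thm:main} asks for. The local law~\cite{AEK} describes the spectrum on small scales, and the bounds of~\cite{BrvH} reach the Tracy-Widom scale for symmetric entries with Gaussian-dominated moments. Our argument gives neither, and we have not tried to optimize the number of moments in Proposition~\ref{prop:columns}.

\begin{appendices}

\section{Proof of Lemma~\ref{lem:moments}} \label{app:moments}
The scaling factors cancel in the ratio $S_{i,j}S_{k,\ell}/(S_{i,\ell}S_{k,j})$, so
\begin{equation*}
    C^{-2}S_{i,\ell}S_{k,j}\leq S_{i,j}S_{k,\ell}\leq C^2S_{i,\ell}S_{k,j}.
\end{equation*}
Averaging over $k$ and $\ell$ with~\eqref{eq:scaling} gives $C^{-2}\leq S_{i,j}\leq C^2$. Since $X_{i,j}\geq c/C$, we get $u_i^2v_j^2\leq C^3/c$. Every cumulant of a Poisson variable equals its mean. Hence, for $k\geq2$, the $k$th cumulant of $\tE_{i,j}$ is $(u_iv_j)^{k-2}S_{i,j}=O(1)$. Moments are polynomials in the cumulants, and (a) follows.

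Part (b) is~\eqref{eq:Burkholder} applied to the independent terms $n^{-1/2}w_i\tE_{i,j}$. For (c), write
\begin{equation*}
    \z_j^TA\z_j-\tr(V_jA)=\frac{1}{n}\sum_{i=1}^m\Big[A_{i,i}\big(\tE_{i,j}^2-S_{i,j}\big)+2\tE_{i,j}\sum_{k<i}A_{i,k}\tE_{k,j}\Big].
\end{equation*}
The brackets are martingale differences in $i$. Each row of $A$ has length at most $1$, so their $L^p$ norms are $O(1)$ by (a), (b), and independence. Now~\eqref{eq:Burkholder} gives (c). The same computations apply to the rows of $Z$, with $n$ terms instead of $m$. \qed

\section{Proof of Lemma~\ref{lem:direction}} \label{app:direction}
We may assume that $\w\neq0$. Define
\begin{equation*}
    q_j=\w^TG_j\w>0, \qquad\quad \zeta_j=\frac{(\z_j^TH_j\w)^2}{q_{j-1}}, \qquad\quad d_j=\zeta_j-\E_{j-1}[\zeta_j].
\end{equation*}
By~\eqref{eq:super}, we have $G_j\preceq M_j\preceq G_{j-1}+M_j-\E_{j-1}[M_j]$. Evaluating at $\w$ gives $q_j\leq q_{j-1}(1+\theta d_j)\leq q_{j-1}e^{\theta d_j}$, and therefore
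\begin{equation*}
    q_k\leq g\Vert\w\Vert_2^2\,\exp\Big(\theta\sum_{j\leq k}d_j\Big).
\end{equation*}
Since $H_j\preceq G_{j-1}\preceq LI$, we have $\Vert H_j\w\Vert_2^2\leq L\,\w^TH_j\w\leq Lq_{j-1}$. Applying Lemma~\ref{lem:moments}(b) with $p=40$ to the vector $H_j\w$, conditionally on $\z_1,\ldots,\z_{j-1}$, shows that $\Vert d_j\Vert_{L^{20}}\leq2\Vert\zeta_j\Vert_{L^{20}}=O(L/n)$. By~\eqref{eq:Burkholder},
\begin{equation*}
    \Big\Vert\sum_{j\leq k}d_j\Big\Vert_{L^{20}}=O(L/\sqrt{n})=O(n^{-1/10}).
\end{equation*}
Markov's inequality now gives $\Pr\{\theta\sum_{j\leq k}d_j>\varepsilon\}=O(n^{-2})$. \qed

\section{Proof of Lemma~\ref{lem:cap}} \label{app:cap}
On an eigenvector of $M_j$ with eigenvalue $\mu>L$, the matrices $R_j$ and $M_j-G_j$ act as multiplication by $(\mu-L)/(\mu L)$ and $\mu-L$, respectively. Both vanish on the other eigenvectors. Hence,
\begin{equation*}
    0\preceq R_j\preceq L^{-1}I, \qquad\qquad L^2R_j\preceq M_j-G_j.
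\end{equation*}
For $k>j$, the second inequality and~\eqref{eq:super} give $L^2\,\E_j[R_k]\preceq\E_j[G_{k-1}-G_k]$. The sum over $k$ telescopes, so
\begin{equation}
    \E_j\Big[\sum_{k>j}R_k\Big]\preceq L^{-2}G_j\preceq L^{-1}I, \qquad 0\leq j\leq n. \label{eq:future}
\end{equation}
Consequently,
\begin{equation*}
    \E[\tr R^2]=\sum_{j=1}^n\E\tr\Big(R_j\Big(R_j+2\,\E_j\Big[\sum_{k>j}R_k\Big]\Big)\Big)\leq\frac{3}{L}\,\E[\tr R]\leq\frac{3gm}{L^3},
\end{equation*}
where the last step uses the first inequality in~\eqref{eq:future} with $j=0$. \qed

\section{Proof of Proposition~\ref{prop:MP}} \label{app:MP}
Fix $s\in(0,1)$, and define
\begin{equation*}
    P=(I_m+sZZ^T)^{-1}, \qquad\qquad Q=(I_n+sZ^TZ)^{-1}=I_n-sZ^TPZ.
\end{equation*}
Let $P^{(j)}$ be defined like $P$ with the column $\z_j$ removed. The Sherman-Morrison formula gives $1/Q_{j,j}=1+s\,\z_j^TP^{(j)}\z_j$. The matrix $P^{(j)}$ is independent of $\z_j$ and has norm at most $1$. By Lemma~\ref{lem:moments}(c) with $p=6$, for every $\varepsilon>0$,
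\begin{equation*}
    \Pr\big\{\max_j\vert\z_j^TP^{(j)}\z_j-\tr(V_jP^{(j)})\vert>\varepsilon\big\}=O(n^{-2}).
\end{equation*}
Moreover, $P^{(j)}-P$ has rank and norm at most $1$, so $\vert\tr(V_j(P^{(j)}-P))\vert\leq\Vert V_j\Vert_2=O(1/n)$. The same reasoning applies to the rows of $Z$. By the Borel-Cantelli lemma, almost surely and uniformly in $i$ and $j$,
\begin{equation}
    \frac{1}{Q_{j,j}}=1+\frac{s}{n}\sum_{k=1}^mS_{k,j}P_{k,k}+o(1), \qquad \frac{1}{P_{i,i}}=1+\frac{s}{n}\sum_{\ell=1}^nS_{i,\ell}Q_{\ell,\ell}+o(1). \label{eq:diagonal}
\end{equation}

The Stieltjes transform $\psi(t)=\int(\tau-t)^{-1}dF_{\gamma,1}(\tau)$ of the MP density satisfies the quadratic equation $\gamma t\psi^2+(t+\gamma-1)\psi+1=0$ off the support; see~\cite[Chapter 3]{BS}. At $t=-1/s$, this equation says that $a=\int(1+s\tau)^{-1}dF_{\gamma,1}(\tau)$ and $b=(1+s\gamma a)^{-1}$ satisfy
\begin{equation}
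    \frac{1}{b}=1+s\gamma a, \qquad\qquad \frac{1}{a}=1+sb. \label{eq:ab}
\end{equation}
Let $\Delta$ be the largest of the numbers $\vert P_{i,i}-a\vert$ and $\vert Q_{j,j}-b\vert$. All of $a$, $b$, $P_{i,i}$, and $Q_{j,j}$ lie in $(0,1]$, where $\vert x-y\vert\leq\vert x^{-1}-y^{-1}\vert$. Subtracting~\eqref{eq:ab} from~\eqref{eq:diagonal}, and using~\eqref{eq:scaling} and $m/n\to\gamma\leq1$, we get $\Delta\leq s\Delta+o(1)$. Thus $\Delta\to0$, and
\begin{equation*}
    \int\frac{dF_{\tS}(\tau)}{1+s\tau}=\frac{1}{m}\tr P\longrightarrow\int\frac{dF_{\gamma,1}(\tau)}{1+s\tau}.
\end{equation*}
Almost surely, this holds for all rational $s\in(0,1)$ at once. The Stieltjes transform of any vague subsequential limit of $F_{\tS}$ then agrees with $\psi$ at the points $-1/s$, and hence everywhere by analyticity. So every such limit is $F_{\gamma,1}$. As $F_{\gamma,1}$ is a continuous probability distribution function, the proposition follows. \qed

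\section{Proof of Theorem~\ref{thm:estimated}} \label{app:estimated}
We first show that a matrix which is nearly scaled can be scaled exactly by a small correction. Up to constants, the next lemma is the uniform-margin case of a stability theorem in~\cite{DLP}, which is also proved by a fixed point argument. We apply that argument to the Sinkhorn map in Hilbert's projective metric, in the spirit of~\cite{FL}.

\begin{lem}[Stability of matrix scaling] \label{lem:stability}
Let $\kappa\in(0,1]$, $\rho=e^{-3}\kappa$, and $0<\delta\leq\rho/4$. Let $B\in\R^{m\times n}$ be nonnegative, with all row and column averages in $[e^{-\delta},e^{\delta}]$, and with $n^{-1}\sum_jB_{i,j}B_{k,j}\geq\kappa$ for all $i,k$. Then there are $\f\in\R^m$ and $\mathbf{h}\in\R^n$ for which all row and column averages of $(e^{f_i}B_{i,j}e^{h_j})$ equal $1$. They are unique up to $(\f+t\mathbf{1},\mathbf{h}-t\mathbf{1})$, and can be chosen with $\Vert\f\Vert_\infty,\Vert\mathbf{h}\Vert_\infty\leq5\delta/\rho$.
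\end{lem}
\begin{proof}
Define
\begin{equation*}
    \phi_j(\f)=\frac{1}{m}\sum_{k=1}^me^{f_k}B_{k,j}, \qquad\qquad T_i(\f)=-\log\Big(\frac{1}{n}\sum_{j=1}^n\frac{B_{i,j}}{\phi_j(\f)}\Big).
\end{equation*}
The column equations say that $h_j=-\log\phi_j(\f)$. With this choice, the row averages are $e^{f_i-T_i(\f)}$, and their mean is $1$. So they all equal $1$ exactly when $T(\f)-\f$ is a constant vector. Since $T(\f+t\mathbf{1})=T(\f)+t\mathbf{1}$, we seek a fixed point of $T$ on $\R^m/\R\mathbf{1}$, which we equip with the norm $\osc\f=\max_if_i-\min_if_i$.

The Jacobian of $T$ has entries
\begin{equation*}
    \frac{\partial T_i}{\partial f_k}=\frac{e^{T_i+f_k}}{mn}\sum_{j=1}^n\frac{B_{i,j}B_{k,j}}{\phi_j^2}>0,
\end{equation*}
and its rows sum to $1$. A stochastic matrix with entries at least $\alpha/m$ multiplies $\osc$ by at most $1-\alpha$, as one sees by subtracting $\alpha/m$ from each entry. Integrating along segments, we find that $T$ strictly decreases distances, so it has at most one fixed point.

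If $\osc\f\leq1$, we may take $\f\in[0,1]^m$. Then $e^{-\delta}\leq\phi_j\leq e^{1+\delta}$ and $T_i\geq-2\delta$, so the entries of the Jacobian are at least $e^{-2-4\delta}\kappa/m\geq\rho/m$. Hence $T$ is $(1-\rho)$-Lipschitz on the unit ball. Also, $\osc T(0)\leq4\delta$, so $T$ maps the ball of radius $4\delta/\rho\leq1$ into itself. Banach's theorem gives a fixed point $\f\in[0,4\delta/\rho]^m$, and then $\vert h_j\vert\leq4\delta/\rho+\delta\leq5\delta/\rho$.
\end{proof}

We apply the lemma to $B_{i,j}=u_i^2Y_{i,j}v_j^2$, whose mean is $S_{i,j}$. Take $\kappa=C^{-4}/2$ and $\delta=C'\sqrt{\log n/n}$, with a constant $C'$ chosen below. Write $\omega_{i,j}=u_i^2v_j^2$, which is at most $\Omega=C^3/c$ by Lemma~\ref{lem:moments}(a). For $\vert t\vert\leq1/\Omega$,
\begin{equation*}
    \log\E\big[e^{t(B_{i,j}-S_{i,j})}\big]=X_{i,j}\big(e^{t\omega_{i,j}}-1-t\omega_{i,j}\big)\leq t^2\Omega S_{i,j}.
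\end{equation*}
Take $t=\pm\delta/(4\Omega)$. By~\eqref{eq:scaling} and Markov's inequality, the average of a row or column with $N$ entries differs from $1$ by more than $\delta/2$ with probability at most $2\exp(-N\delta^2/(16\Omega))$. For $C'$ large enough, all $m+n$ averages therefore lie in $[e^{-\delta},e^{\delta}]$ with probability tending to $1$.

Next, fix $i$ and $k$, possibly equal. The products $B_{i,j}B_{k,j}$ are independent over $j$ and have means at least $S_{i,j}S_{k,j}\geq2\kappa$. Their moments are bounded, because $B_{i,j}=S_{i,j}+\omega_{i,j}^{1/2}\tE_{i,j}$. By~\eqref{eq:Burkholder} with $p=6$, their average is below $\kappa$ with probability $O(n^{-3})$. A union bound over the $m^2$ pairs shows that Lemma~\ref{lem:stability} applies with probability tending to $1$.

On this event, $\hat{u}_i=u_ie^{f_i/2}$ and $\hat{v}_j=v_je^{h_j/2}$ are the required scaling factors, with the stated uniqueness and accuracy. Lastly, $\hat{\mathcal{E}}=D(e^{\f/2})\,\tE\,D(e^{\mathbf{h}/2})$, where the exponentials act entrywise. The min-max characterization of singular values gives
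\begin{equation*}
    e^{-10\delta/\rho}\,\lambda_i\{\tS\}\leq\lambda_i\{\hat{\Sigma}\}\leq e^{10\delta/\rho}\,\lambda_i\{\tS\}
\end{equation*}
for all $i$. By~\eqref{eq:upper}, $\lambda_1\{\tS\}\leq5$ with probability tending to $1$, which completes the proof. \qed

\end{appendices}

\end{document}
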